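\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Compl}{{\mathbb C}}
\newcommand{\Sk}{{\mathbb S}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\RE}{{\rm Re}}
\newcommand{\IM}{{\rm Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical attractors of zero area]
{Supercritical pairs of linear maps with attractors of zero area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 28A80;
Secondary 28A78, 11R06, 30C15}

\begin{abstract}
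Let $A_\lam$ be the set of sums $\sum_{n\ge0}\pm\lam^n$, where
$\lam$ is non-real and $|\lam|<1$. For $|\lam|>1/\sqrt2$ its similarity
dimension is greater than 2, and Solomyak and Xu suggested that $A_\lam$
then always has interior points. We show that this is false: $A_\lam$ can
have Hausdorff dimension less than 2. A zero of $1-z+z^2+z^3-z^7$ is an
example. Our main result is that such parameters accumulate at every
point of the circle $|\lam|=1/\sqrt2$. Near each point of this circle
they form a set of infinite Cantor--Bendixson rank, which contains
algebraic units of arbitrarily large Mahler measure. In particular, the
set of supercritical parameters with a singular complex Bernoulli
convolution has a whole circle in its closure.
\end{abstract}

\maketitle

\section{Introduction}

For a complex number $\lam$ with $0<|\lam|<1$, the maps
$z\mapsto\lam z\pm1$ have the attractor
$$
A_\lam=\Big\{\sum_{n=0}^\infty a_n\lam^n:\ a_n\in\{-1,1\}\Big\}.
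$$
Choosing the signs by tossing a fair coin gives a measure $\nu_\lam$
with support $A_\lam$, the {\em complex Bernoulli convolution}. The
Hausdorff dimension of $A_\lam$ is at most the similarity dimension
$s(\lam)=\frac{\log2}{-\log|\lam|}$, so $A_\lam$ has zero area inside the
{\em critical circle} $|\lam|=1/\sqrt2$. This paper is about the
{\em supercritical region}
$$
U=\{\lam\in\Compl\setminus\R:\ 1/\sqrt2<|\lam|<1\}.
$$

In the real case the supercritical attractors are trivial: $A_\lam$ is an
interval for every $\lam\in(\frac12,1)$, even when $\nu_\lam$ is
singular. Solomyak and Xu \cite[\S2.3]{SX} proposed the planar analog,
that $A_\lam$ has non-empty interior for {\em every} $\lam\in U$. They
proved it in a region adjacent to the imaginary axis and on certain radial
segments. Hare and Sidorov \cite{HS} later proved it for all non-real
$\lam$ with $|\lam|\ge2^{-1/4}$. Shmerkin and Solomyak \cite{SS} showed
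that $\nu_\lam$ is absolutely continuous, and so $A_\lam$ has positive
area, for all $\lam\in U$ outside a set of Hausdorff dimension zero.

The measure $\nu_\lam$ is known to be singular when $1/\lam$ is a complex
Pisot number \cite{SX}. The recently discovered singular real Bernoulli
convolutions with non-Pisot parameters \cite{OAI,CFMZ} give some further
examples on the imaginary axis. These results concern the distribution
of mass and not the support; on the imaginary axis the supercritical
attractors are rectangles. As far as we know, no $\lam\in U$ has
previously been shown to have an attractor with empty interior.

We show that such parameters exist, that their attractors can even have
dimension less than 2, and that they accumulate on the entire critical
circle.

The mechanism is an exact overlap. If $\lam$ is a zero of a polynomial
with coefficients $0,\pm1$ having $k$ non-zero terms, then the dimension
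of $A_\lam$ is smaller than $s(\lam)$ by at least about $2^{-k}$,
whatever the degree. Thus we need zeros which lie outside the critical
circle, but much closer to it than $2^{-k}$. Every point of the circle
is a zero of a power series with coefficients $0,\pm1$, and truncating
the series at degree $n$ moves the zero by about $2^{-n/2}$. This is
good enough provided that the non-zero coefficients have density
{\em less than one half}. The main work is to construct such series.

That exact overlaps lower the dimension is well known; see \cite{solo}
for the sets $A_\lam$ inside the critical circle. The closest precedent
for our results is due to Keane, Smorodinsky and Solomyak \cite{KSS},
who found countably many supercritical null sets among expansions on the
line with the digits $0,1,3$.

\section{Statement of results}

\subsection{Attractors of dimension less than two.}
Let
$$
\Ek=\{\lam\in U:\ \dim_H(A_\lam)<2\}.
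$$
For $\lam\in\Ek$ the set $A_\lam$ has zero area and empty interior, and
every measure carried by it is singular. We begin with an example which
can be checked by hand.

\begin{theorem}\label{th-example}
The polynomial $1-z+z^2+z^3-z^7$ has a zero $\lam_0$ within
$5\cdot10^{-4}$ of $0.4207+0.573i$. It satisfies
$$
s(\lam_0)>2.02\qquad\mbox{and}\qquad\dim_H(A_{\lam_0})<1.99 .
$$
\end{theorem}

To state the main theorem, put $\Ek^{(0)}=\Ek$ and let $\Ek^{(j+1)}$ be
the set of non-isolated points of $\Ek^{(j)}$. The {\em Mahler measure}
of a polynomial $P$ is
$M(P)=\exp\int_0^1\log|P(e^{2\pi it})|\,dt$. The Mahler measure of an
algebraic number is that of its minimal polynomial over $\Z$.

\begin{theorem}\label{th-main}
Every point of the circle $|\lam|=1/\sqrt2$ is a limit point of $\Ek$.
More precisely, let $V$ be any open set which meets this circle.

{\bf (i)} There is $c>0$ such that, for all large $n$, the set
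$\Ek\cap V$ contains at least $e^{cn}$ algebraic units of degree at most
$n$.

{\bf (ii)} We have $\Ek^{(j)}\cap V\ne\emptyset$ for every $j\ge1$.

{\bf (iii)} The set $\Ek\cap V$ contains algebraic units of arbitrarily
large Mahler measure.
\end{theorem}

\noindent{\bf Remarks.} 1. By (ii), the failure is not only an effect
at the boundary of $U$: the set $\Ek$ has limit points of every finite
order inside $U$.

2. The exceptional set in the theorem of Shmerkin and Solomyak \cite{SS}
contains $\Ek$. Hence $\dim_H(\Ek)=0$. On the other hand, the closure of
that exceptional set has dimension at least one. The complex Pisot
numbers cannot account for this, since they have countable closure
(see \cite[\S2.2]{SX}).

3. If $\lam\in U$ and $1/\lam$ is an algebraic integer with only two
conjugates outside the closed unit disc, as for complex Pisot and Salem
numbers, then $M(\lam)=|\lam|^{-2}<2$. Part (iii) shows that singularity
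of $\nu_\lam$ in $U$ implies no bound at all on the Mahler measure.

4. All our examples are algebraic and have exact overlaps. We do not
know whether $A_\lam$ has non-empty interior for every $\lam\in U$
which is not a zero of a polynomial with coefficients $0,\pm1$. This
seems to be the right form of the question raised in \cite{SX}.

\subsection{Zeros on the critical circle.}
From now on
$$
r=2^{-1/2},\qquad \Sk=\{z:\ |z|=r\},\qquad
\Bk=\Big\{1+\sum_{n=1}^\infty f_nz^n:\ f_n\in\{-1,0,1\}\Big\}.
$$
The class $\Bk$ includes polynomials. We write $f_n$ for the
coefficients of $f$, and $w(P)$ for the number of non-zero coefficients
of a polynomial $P$. We use two known facts about $\Bk$; both are also
recorded in \cite[\S2]{SX}.

\begin{prop}\label{prop-known}
{\bf (i) \cite{BH}} Every $\lam$ with $r\le|\lam|<1$ is a zero of some
$f\in\Bk$.

{\bf (ii) \cite{BBBP}} No $f\in\Bk$ has a non-real multiple zero of
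modulus less than $2\cdot5^{-5/8}\approx0.7314$. In particular, all
non-real zeros on $\Sk$ are simple.
\end{prop}

Calegari and Walker \cite[Thm 2.5]{CW} recently showed that the zeros of
$\Bk$ fill a neighborhood of $\Sk\setminus\{\pm ir\}$. We need
information of a different kind, on the number of non-zero coefficients.

\begin{theorem}\label{th-sparse}
Every arc of $\Sk$ contains a non-real point $\zeta$ with the following
property. There are $f\in\Bk$ and a constant $C$ such that $f(\zeta)=0$
and, for every $\ell\ge1$, at most $0.49\,\ell+C$ of any $\ell$
consecutive coefficients of $f$ are non-zero.
\end{theorem}

Theorem~\ref{th-example} is proved in Section 3,
Theorem~\ref{th-sparse} in Section 4, and Theorem~\ref{th-main} in
Section 5.

\section{The effect of an exact overlap}

Let $P=\sum_{j=0}^dp_jz^j\in\Bk$ be a polynomial of degree $d$, and let
$S=\{j:\ p_j\ne0\}$. Say that a word $a_0\ldots a_{n-1}\in\{-1,1\}^n$
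{\em contains $P$ at position $i$}, where $0\le i<n-d$, if $a_{i+j}=p_j$
for all $j\in S$. Let $W_n$ be the number of words of length $n$ which do
not contain $P$ at any position.

\begin{lemma}\label{lem-words}
If $|\lam|<1$ and $P(\lam)=0$, then
$$
\dim_H(A_\lam)\le\liminf_{n\to\infty}\frac{\log W_n}{-n\log|\lam|}\,.
$$
\end{lemma}

{\em Proof.} Suppose that a word contains $P$ at position $i$. Change the
signs of the letters $a_{i+j}$, $j\in S$. This subtracts
$2\lam^iP(\lam)=0$ from $\sum_{m<n}a_m\lam^m$. The first letter changed
is $a_i=1$, so the new word is lexicographically smaller. Hence the
smallest word representing a given sum does not contain $P$, and there
are at most $W_n$ distinct sums. It follows that $A_\lam$ is covered by
$W_n$ translates of $\lam^nA_\lam$. \qed

\begin{lemma}\label{lem-drop}
Let $P\in\Bk$ be a polynomial with $w(P)=k$, and let $\lam$ be a non-real
zero of $P$ such that
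\begin{equation}\label{eq-window}
0<\log(2|\lam|^2)<k^{-2}2^{-k}.
\end{equation}
Then $\lam\in\Ek$.
\end{lemma}

{\em Proof.} By (\ref{eq-window}) we have $\lam\in U$. A translate of $S$
meets at most $k^2$ translates of $S$, itself included. So we can choose
at least $(n-d)/k^2$ positions $i$ for which the sets $i+S$ are disjoint.
A random word contains $P$ at these positions independently, each time
with probability $2^{-k}$. Thus
$W_n\le2^n(1-2^{-k})^{(n-d)/k^2}$, and Lemma~\ref{lem-words} gives
$$
\dim_H(A_\lam)\le\frac{\log2-k^{-2}2^{-k}}{-\log|\lam|}\,.
$$
The right-hand side is less than 2 by (\ref{eq-window}). \qed

\medskip

{\em Proof of Theorem~\ref{th-example}.}
Let $P(z)=1-z+z^2+z^3-z^7$ and $z_0=0.4207+0.573i$. Rounded to five
decimal places, $|z_0|=0.71086$ and
\begin{gather*}
z_0^2=-0.15134+0.48212i,\qquad z_0^3=-0.33992+0.11611i,\\
z_0^7=0.08817+0.02528i.
\end{gather*}
Hence $|P(z_0)|<2\cdot10^{-4}$. Also $z_0P'(z_0)\approx-2.36+0.56i$, so
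$|P'(z_0)|>3$. Since $P'(z_0)/P(z_0)$ is the sum of $1/(z_0-\beta)$ over
the seven zeros $\beta$, some zero $\lam_0$ satisfies
$$
|\lam_0-z_0|\le7\,|P(z_0)/P'(z_0)|<5\cdot10^{-4}.
$$
Therefore $0.710<|\lam_0|<0.712$, and $s(\lam_0)>2.02$.

A word contains $P$ when it shows the pattern
$(+,-,+,+,*,*,*,-)$, where $*$ is arbitrary. In a random word of length
16 there are nine positions for the pattern, each having probability
$2^{-5}$. Two occurrences at distance $1,2,4,5$ or $7$ are incompatible.
Two occurrences at distance 3 or 6 have probability $2^{-9}$, and there
are $6+3$ such pairs of positions. The single pair at distance 8 has
probability $2^{-10}$. By Bonferroni's inequality, the pattern occurs
with probability at least
$$
\frac9{32}-\frac9{512}-\frac1{1024}=\frac{269}{1024}>\frac14\,.
$$
Thus $W_{16n}\le W_{16}^{\,n}\le(\frac34\cdot2^{16})^n$, and by
Lemma~\ref{lem-words},
$$
\dim_H(A_{\lam_0})\le
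\frac{\log2-\frac1{16}\log\frac43}{-\log0.712}<1.99. \qquad\qed
$$

\section{Sparse power series with a zero on the critical circle}

In this section we prove Theorem~\ref{th-sparse}. We build $f$ a block of
coefficients at a time. The zero is allowed to drift along $\Sk$, and only
its modulus is corrected. To first order this is a problem on the real
line, and it is solved by the following lemma, whose proof is given at
the end of the section.

\begin{lemma}\label{lem-greedy}
For every $\sigma\in(0,1)$ there is a constant $C_\sigma$ with the
following property. Let $\zeta\in\Sk\setminus\R$, $|u|=1$, and
$s_n=\RE(u\zeta^n)$. Let $y$ be a real number with
$|y|\le\sum_{n\ge0}|s_n|-\sigma$, and let $H\ge1$. Then there are
$a_n\in\{-1,0,1\}$, at most $0.486\,H+C_\sigma$ of them non-zero, such
that
$$
\Big|y-\sum_{n\ge0}a_ns_n\Big|\le\sigma r^H.
$$
\end{lemma}

Every arc of $\Sk$ contains a closed arc $J$ of positive length on which
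$\zeta^2$ and $\zeta^3$, and hence $\zeta$, are non-real. Fix such an arc
$J$. In this section the constants in $O(\cdot)$ depend only on $J$. We
will often use that $\sum_{n\ge N}r^n<3.5\,r^N$, that
$\sum_{n\ge N}nr^n=O(Nr^N)$, and that $|f''|\le K$ on $\{|z|\le r\}$ for
all $f\in\Bk$, with an absolute constant $K$.

The class $\Bk$ is compact under locally uniform convergence. So by
Proposition~\ref{prop-known}(ii) there is $\kappa>0$ such that
\begin{equation}\label{eq-trans}
f\in\Bk,\ \ \zeta\in J,\ \ |f(\zeta)|\le\kappa
\quad\Longrightarrow\quad|f'(\zeta)|\ge\kappa .
\end{equation}
In this situation we put
$$
u(f,\zeta)=\frac{|\zeta f'(\zeta)|}{\zeta f'(\zeta)}\,.
$$
With $u=u(f,\zeta)$, moving $\zeta$ along $\Sk$ changes only the
imaginary part of $uf(\zeta)$, to first order.

Next, $\RE(u\zeta^n)$ and $\RE(u\zeta^{n+j})$ can both vanish only if
$\zeta^j$ is real. By compactness we can fix $\sigma\in(0,1)$ such that,
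for all $\zeta\in J$, $|u|=1$, $n\ge0$ and $1\le j\le3$,
\begin{equation}\label{eq-angle}
|\RE(u\zeta^m)|\ge6\sigma r^m\quad
\mbox{for at least one }m\in\{n,n+j\}.
\end{equation}

\begin{defi}
A triple $(P,N,\zeta)$ is {\em admissible} if $P\in\Bk$ is a polynomial
of degree less than $N$, $\zeta\in J$, $|P(\zeta)|\le4r^N\le\kappa$, and
\begin{equation}\label{eq-adm}
|\RE(uP(\zeta))|\le\sum_{n\ge N}|\RE(u\zeta^n)|-\sigma r^N,
\qquad\mbox{where }u=u(P,\zeta).
\end{equation}
\end{defi}

Condition (\ref{eq-adm}) says that the coefficients which have not been
chosen yet can cancel the radial error, with something to spare.

\begin{lemma}\label{lem-start}
Every subarc $I\subset J$ of positive length contains points $\zeta$
belonging to admissible triples $(P,N,\zeta)$ with arbitrarily large $N$.
\end{lemma}

{\em Proof.} We may assume that $I$ has diameter at most $\kappa/K$. Let
$\Fk$ be the set of $f\in\Bk$ having a zero in $I$, and let $T_n$ be the
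set of their truncations $\sum_{j<n}f_jz^j$. Suppose that $4r^n\le\kappa$
and that $f,g\in\Fk$, with zeros $\zeta,\xi\in I$, have the same
truncation $P\in T_n$. Then $|P(\zeta)|,|P(\xi)|\le4r^n$. By
(\ref{eq-trans}) and Taylor's formula,
$|P(\xi)-P(\zeta)|\ge\frac\kappa2|\xi-\zeta|$. Hence
\begin{equation}\label{eq-close}
|\xi-\zeta|\le16r^n/\kappa .
\end{equation}
Every point of $I$ is a zero of some member of $\Fk$, by
Proposition~\ref{prop-known}(i). Therefore $\#T_n\ge c\,2^{n/2}$ for some
$c>0$.

Call $n$ a {\em branching index} of $f\in\Fk$ if some $g\in\Fk$ first
differs from $f$ in the coefficient of $z^n$. Suppose that, for some
$n_0$, the branching indices beyond $n_0$ of each $f\in\Fk$ are at least
4 apart. The sets $T_n$ form a tree in which each vertex has one, two or
three children. Descend this tree, choosing a child uniformly at each
step. Each element of $T_n$ is reached with probability at least
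$3^{-n_0-1-n/4}$, so $\#T_n\le3^{n_0+1+n/4}$. This is impossible, since
$3^{1/4}<\sqrt2$.

Thus there are $f\in\Fk$ having two arbitrarily large branching indices
which differ by at most 3. Let $\zeta\in I$ be a zero of such an $f$. By
(\ref{eq-angle}), one of the two indices, call it $N$, satisfies
$|\RE(u(f,\zeta)\zeta^N)|\ge6\sigma r^N$. Let $P\in T_N$ be the
truncation of $f$, and put
$$
u=u(P,\zeta),\qquad s_n=\RE(u\zeta^n),\qquad y=\RE(uP(\zeta)).
$$
Since $u=u(f,\zeta)+O(Nr^N)$, we have $|s_N|\ge5\sigma r^N$ for large
$N$. From $f(\zeta)=0$ we get
\begin{equation}\label{eq-yf}
y=-\sum_{n\ge N}f_ns_n .
\end{equation}
Now take $g\in\Fk$ with truncation $P$ and $g_N\ne f_N$. By
(\ref{eq-close}), it has a zero $\xi=\zeta e^{i\varphi}$ with $\varphi$
real and $\varphi=O(r^N)$. We have
$$
uP(\xi)=uP(\zeta)+i\varphi|\zeta P'(\zeta)|+O(r^{2N})
$$
and
$$
P(\xi)=-\sum_{n\ge N}g_n\xi^n=-\sum_{n\ge N}g_n\zeta^n+O(Nr^{2N}).
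$$
Hence $y=-\sum_{n\ge N}g_ns_n+O(Nr^{2N})$. Average this with
(\ref{eq-yf}). Since $|f_N+g_N|\le1$, we obtain
$$
|y|\le\sum_{n\ge N}|s_n|-\tfrac12|s_N|+O(Nr^{2N}),
$$
which gives (\ref{eq-adm}) for large $N$. \qed

\begin{lemma}\label{lem-step}
There are integers $H$ and $N_0$ with the following property. Let
$(P,N,\zeta)$ be admissible, with $N\ge N_0$. Then there are an integer
$L\in(N,N+H]$, a polynomial
$$
Q=P+\sum_{N\le n<L}a_nz^n\in\Bk\qquad\mbox{with}\qquad
w(Q-P)\le0.49\,(L-N),
$$
and a point $\zeta'\in\Sk$ with $\zeta'-\zeta=O(r^N)$, such that
$(Q,L,\zeta')$ is admissible provided that $\zeta'\in J$.
\end{lemma}

{\em Proof.} Fix $H$ with $0.486H+C_\sigma\le0.49H-1$. Put
$u=u(P,\zeta)$, $s_n=\RE(u\zeta^n)$ and $y=\RE(uP(\zeta))$. By
(\ref{eq-adm}) we may apply Lemma~\ref{lem-greedy} to the unit vector
$u\zeta^N/r^N$ and the number $-y/r^N$. We obtain
$a_n\in\{-1,0,1\}$, $n\ge N$, at most $0.49H-1$ of them non-zero, with
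\begin{equation}\label{eq-approx}
\Big|y+\sum_{n\ge N}a_ns_n\Big|\le\sigma r^{N+H}.
\end{equation}

Let $L$ be the largest integer in $[N,N+H]$ with $a_L=a_{L+1}=0$. It
exists, since otherwise more than $H/2$ of the $a_n$ would be non-zero.
Each of the pairs $(a_n,a_{n+1})$ with $L<n\le N+H$ has a non-zero entry.
Hence at least $(N+H-L)/2$ of the non-zero $a_n$ have $n>L$, and the
number with $n<L$ is at most
$$
0.49H-1-\tfrac12(N+H-L)\le0.49\,(L-N)-1.
$$
In particular $L>N$. This defines $Q$, and gives the bound on $w(Q-P)$.

Let $x=\RE(uQ(\zeta))$. By (\ref{eq-angle}) we have
$|s_L|+|s_{L+1}|\ge6\sigma r^{L+1}>4\sigma r^L$. Since $a_L=a_{L+1}=0$,
it follows from (\ref{eq-approx}) that
\begin{equation}\label{eq-x}
|x|\le\sigma r^L+\sum_{n\ge L+2}|s_n|
\le\sum_{n\ge L}|s_n|-3\sigma r^L .
\end{equation}
We remove the imaginary part of $uQ(\zeta)$ by moving along the circle.
Put
$$
\varphi=-\frac{\IM(uQ(\zeta))}{|\zeta P'(\zeta)|}=O(r^N),\qquad
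\zeta'=\zeta e^{i\varphi}.
$$
Since $Q'(\zeta)=P'(\zeta)+O(Nr^N)$, Taylor's formula gives
\begin{equation}\label{eq-Q}
uQ(\zeta')=uQ(\zeta)+i\varphi|\zeta P'(\zeta)|+O(Nr^{2N})
=x+O(Nr^{2N}).
\end{equation}
As $L\le N+H$ and $H$ is fixed, $Nr^{2N}/r^L\to0$ when $N\to\infty$. By
(\ref{eq-x}) we have $|x|<3.5\,r^L$, so $|Q(\zeta')|\le4r^L$ if $N_0$ is
large. Finally, $u'=u(Q,\zeta')$ satisfies $u'=u+O(Nr^N)$, and hence
$$
\sum_{n\ge L}|u'(\zeta')^n-u\zeta^n|=O(Nr^{2N}).
$$
Together with (\ref{eq-x}) and (\ref{eq-Q}) this yields
$$
|\RE(u'Q(\zeta'))|\le|Q(\zeta')|
\le\sum_{n\ge L}|\RE(u'(\zeta')^n)|-3\sigma r^L+O(Nr^{2N}).
$$
For large $N_0$ this implies (\ref{eq-adm}) for $(Q,L,\zeta')$. \qed

\medskip

{\em Proof of Theorem~\ref{th-sparse}.}
Let $I$ be the middle third of $J$. By Lemma~\ref{lem-start} there is an
admissible triple $(P_1,N_1,\zeta_1)$ with $\zeta_1\in I$ and $N_1$ as
large as we like. Apply Lemma~\ref{lem-step} repeatedly to obtain triples
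$(P_i,N_i,\zeta_i)$. The integers $N_i$ increase strictly, so the total
displacement of the points $\zeta_i$ is $O(r^{N_1})$. If $N_1$ is large,
they stay in $J$ and the construction never stops.

The points $\zeta_i$ converge to some $\zeta\in J$, and the polynomials
$P_i$ converge to some $f\in\Bk$. Since $|P_i(\zeta_i)|\le4r^{N_i}$, we
have $f(\zeta)=0$. Each block $[N_i,N_{i+1})$ has length at most $H$, and
the proportion of non-zero coefficients in it is at most $0.49$. So the
theorem holds with $C=N_1+2H$. \qed

\medskip

\noindent{\em Proof of Lemma~\ref{lem-greedy}.}
{\em Step 1.} We claim that there are $j\in\{2,3,4\}$ and
$h,h'\in[-2,2]$ such that
\begin{equation}\label{eq-rel}
1=h\zeta+h'\zeta^j .
\end{equation}
Write $\zeta=re^{i\alpha}$ and $c=|\cos\alpha|$. The identity
$e^{i\alpha}\sin j\alpha-e^{ij\alpha}\sin\alpha=\sin(j-1)\alpha$ gives
(\ref{eq-rel}) with
$$
h=\frac{\sqrt2\,\sin j\alpha}{\sin(j-1)\alpha}\,,\qquad
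h'=-\frac{2^{j/2}\sin\alpha}{\sin(j-1)\alpha}\,.
$$
We choose $j$ as follows:
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
\mbox{range}&j&|h|&|h'|\\ \hline
c^2\le\frac12&2&2\sqrt2\,c&2\\
\frac12<c^2\le\frac34&3&\dfrac{4c^2-1}{\sqrt2\,c}&\dfrac{\sqrt2}{c}\\
\frac34<c^2<1&4&\dfrac{4\sqrt2\,c\,(2c^2-1)}{4c^2-1}&\dfrac4{4c^2-1}
\end{array}
$$
In each row $|h'|\le2$. Also $|h|$ increases with $c$, and its values at
the right endpoints are $2$, $4/\sqrt6$ and $4\sqrt2/3$. This proves the
claim.

\smallskip

{\em Step 2.} Since $\zeta$ is non-real, infinitely many $s_n$ are
non-zero. Arrange their absolute values, with repetitions, as
$t_1\ge t_2\ge\cdots$, where $t_i=|s_{n_i}|$. Then $t_1\le1$, $t_i\to0$,
and
\begin{equation}\label{eq-t}
t_i\le2(t_{i+1}+t_{i+2})\qquad\mbox{for all }i\ge1.
\end{equation}
Indeed, let $n=\max\{n_1,\ldots,n_i\}$. By (\ref{eq-rel}),
$t_i\le|s_n|\le2(|s_{n+1}|+|s_{n+j}|)$, and $n+1$, $n+j$ are two distinct
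indices outside $\{n_1,\ldots,n_i\}$.

\smallskip

{\em Step 3.} We must approximate $y$ by a short sum of terms $\pm t_i$
with distinct indices $i$. We subtract terms successively. A {\em state}
is a pair $(x,k)$, where $x$ is the current remainder, no $t_i$ with
$i>k$ has been used, and
\begin{equation}\label{eq-state}
|x|\le t_{k+1},\qquad\mbox{or else}\qquad k\ge1\ \mbox{ and }\
|x|\le t_k/2 .
\end{equation}
We claim that from any state with $x\ne0$ we can pass to a state
$(x',k')$ using $p\in\{1,2\}$ new terms, so that
\begin{equation}\label{eq-gain}
|x'|\le(0.49)^p\,|x|.
\end{equation}

By symmetry assume that $x>0$. Let $l$ be the largest index with
$t_l\ge x$. By (\ref{eq-state}) it exists and $l\ge k$. Put $b=t_l$,
$a=t_{l+1}$ and $a'=t_{l+2}$. By (\ref{eq-t}),
$$
a<x\le b\le2(a+a'),\qquad a/4\le a'\le a .
$$
The terms $a$ and $a'$ are unused. If $x>a+a'$, then $b$ is unused too.
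For if $l=k$, then $x>t_{k+1}$, so (\ref{eq-state}) gives
$x\le b/2\le a+a'$. There are four cases; note that $(0.49)^2>0.24$.

\smallskip

(C1) {\sl $x\le a+0.9a'$.} Take $x'=x-a$ and $k'=l+1$. Then
$0<x'\le a'=t_{k'+1}$. Also $x'\le0.9a=0.9(x-x')$, so
$x'\le\frac9{19}x<0.49x$.

\smallskip

(C2) {\sl $a+0.9a'<x\le a+1.5a'$.} Take $x'=x-a-a'$ and $k'=l+2$. Then
$|x'|\le a'/2=t_{k'}/2$. If $x'<0$, then $|x'|<0.1a'<x/5$. If $x'\ge0$,
then $x\ge2a'+x'\ge5x'$.

\smallskip

(C3) {\sl $x>a+1.5a'$ and $b\le1.49x$.} Take $x'=x-b$ and $k'=l$. Then
$|x'|\le0.49x<b/2=t_{k'}/2$.

\smallskip

(C4) {\sl $x>a+1.5a'$ and $b>1.49x$.} Take $x'=x-b+a$ and $k'=l+1$. From
$b\le2a+2a'$ we get
$$
-x'<a'/2\le\min\{a/2,\ x/5\}.
$$
From $a'\ge a/4$ we get $x>\frac{11}8a$, and so
$$
x'<a-0.49x<\min\{a/2,\ 0.24x\}.
$$
Thus $|x'|\le t_{k'}/2$ and $|x'|<0.24x$. The claim is proved.

\smallskip

{\em Step 4.} We may assume that $y\ge0$. Let $k\ge0$ be the largest
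integer with $t_1+\cdots+t_k\le y$. By the hypothesis on $y$,
$$
\sigma\le\sum_{i>k}t_i\le\sum_{n\ge k}r^n<4r^k,
$$
so $k$ is bounded in terms of $\sigma$. Subtracting $t_1,\ldots,t_k$ from
$y$, we reach a state with $0\le x<t_{k+1}\le1$. Now repeat Step 3 until
$|x|\le\sigma r^H$. By (\ref{eq-gain}) this takes at most
$$
2+\frac{\log(1/\sigma)+H\log\sqrt2}{\log(100/49)}
$$
further terms. Since $\log\sqrt2/\log(100/49)=0.4858\ldots$, the lemma
follows. \qed

\medskip

\noindent{\bf Remark.} Relations with small real coefficients, like
(\ref{eq-rel}), were used in \cite{HS}, following G\"unt\"urk, to produce
interior points of attractors. Here they serve to make the expansion
short. What matters is that each term in (\ref{eq-gain}) reduces the
error by a factor strictly greater than 2, whereas it costs only a factor
of about 2 in (\ref{eq-window}).

\section{Parameters near the critical circle}

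Here we prove Theorem~\ref{th-main}. Let $V$ be an open set which meets
$\Sk$. Carry out the construction of Section 4 with an arc $J\subset V$,
and fix the resulting $\zeta\in J$ and $f\in\Bk$. Put $u=u(f,\zeta)$. In
this section constants may depend on $f$, $\zeta$, $J$ and $V$.

Choose a closed disc $\Delta$ centered at $\zeta$, contained in
$V\cap\{|z|<3/4\}$ and disjoint from $\R$, on which
$|f'(z)-f'(\zeta)|\le\frac14|f'(\zeta)|$. Suppose that $F\in\Bk$ agrees
with $f$ in all degrees less than $m$, where $m$ is large. By
Rouch\'e's theorem, $F$ has exactly one zero $\lam_F$ in $\Delta$.
Moreover $|F'(z)-f'(\zeta)|\le\frac12|f'(\zeta)|$ on $\Delta$, so
\begin{equation}\label{eq-bilip}
|F(z)-F(z')|\ge\tfrac12|f'(\zeta)|\,|z-z'|\qquad
\mbox{for }z,z'\in\Delta.
\end{equation}
Since $F(\zeta)=O(r^m)$, this gives $\lam_F-\zeta=O(r^m)$. Since
$F'(\zeta)=f'(\zeta)+O(mr^m)$, Taylor's formula now gives
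$\lam_F-\zeta=-F(\zeta)/f'(\zeta)+O(mr^{2m})$. Therefore
\begin{equation}\label{eq-modulus}
\log(2|\lam_F|^2)=2\log|\lam_F/\zeta|
=-\frac{2\,\RE(uF(\zeta))}{|\zeta f'(\zeta)|}+O(mr^{2m}).
\end{equation}

Call $m$ {\em good} if $f_m=0$ and $|\RE(u\zeta^m)|\ge6\sigma r^m$. Since
$0.49<\frac12$, every sufficiently long block of coefficients of $f$
contains two adjacent zeros, and by (\ref{eq-angle}) one of their indices
is good. So the good integers form an infinite set with bounded gaps.
Fix an integer $D\ge1$ with $8r^D\le3\sigma$. For good $m$ put
$$
P_m(z)=\sum_{n<m+D}f_nz^n+\eps_mz^m,\qquad
\eps_m=-\,{\rm sign}\,\RE(u\zeta^m),\qquad q=\lfloor m/200\rfloor .
$$
By a {\em tail} we mean a polynomial $R$, possibly zero, which has
coefficients in $\{-1,0,1\}$, is divisible by $z^{m+D}$, and satisfies
$w(R)\le q$. Then $P_m+R\in\Bk$, and we write $\lam(R)$ for its zero in
$\Delta$. This is an algebraic unit, because the first and last
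coefficients of $P_m+R$ are $\pm1$.

\begin{lemma}\label{lem-tail}
If $m$ is good and sufficiently large, then $\lam(R)\in\Ek\cap V$ for
every tail $R$.
\end{lemma}

{\em Proof.} Let $F=P_m+R$. Since $f(\zeta)=0$,
$$
|F(\zeta)-\eps_m\zeta^m|\le2\sum_{n\ge m+D}r^n\le3\sigma r^m .
$$
Hence $3\sigma r^m\le-\RE(uF(\zeta))\le4r^m$. For large $m$,
(\ref{eq-modulus}) then gives
$$
0<\log(2|\lam_F|^2)\le C_1\,2^{-m/2}.
$$
On the other hand, $k=w(F)$ satisfies
$$
k\le0.49(m+D)+C+1+q\le0.495\,m+C_2 .
$$
The constants $C_1$ and $C_2$ do not depend on $m$ or $R$. So
(\ref{eq-window}) holds for large $m$, and Lemma~\ref{lem-drop} applies.
\qed

\medskip

Below, $m$ is always good and large enough for Lemma~\ref{lem-tail}.

\medskip

{\em Proof of Theorem~\ref{th-main}(i).}
Consider the $2^q$ tails
$$
R=z^{m+D}\sum_{i=0}^{q-1}e_iz^{3i},\qquad e_i\in\{0,1\}.
$$
Since $0<|z|^3<\frac12$ on $\Delta$, the difference of two distinct such
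tails has no zero in $\Delta$. So the numbers $\lam(R)$ are distinct.
Their degrees are at most $m+D+3q$, which is less than $2m$ for large
$m$. For every large $n$ there is a good $m\in[n/3,n/2]$, and we get at
least $2^{\lfloor n/600\rfloor}$ units of degree at most $n$ in
$\Ek\cap V$. \qed

\medskip

{\em Proof of Theorem~\ref{th-main}(ii).}
We perturb by a high power of $z$, as in the classical construction of
limit points of Pisot numbers. We show by induction on $j$ that
$\lam(R)\in\Ek^{(j)}$ whenever $w(R)+j\le q$. The case $j=0$ is
Lemma~\ref{lem-tail}.

Suppose that the statement holds for $j$, and let $w(R)+j+1\le q$. Then
$\lam(R)\in\Ek^{(j)}$, and also $\lam_n:=\lam(R+z^n)\in\Ek^{(j)}$ for all
large $n$. The polynomial $F=P_m+R$ satisfies
$0<|F(\lam_n)|=|\lam_n|^n<(3/4)^n$. Hence $\lam_n\ne\lam(R)$, and
$\lam_n\to\lam(R)$ by (\ref{eq-bilip}). Thus $\lam(R)\in\Ek^{(j+1)}$.

In particular $\lam(0)\in\Ek^{(q)}\cap V$, and $q$ can be arbitrarily
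large. \qed

\medskip

For the last part we quote two results on the polynomials $z^n+G(z)$,
where $G\in\Z[z]$ is non-constant and $G(0)\ne0$. An integer polynomial
$g$ is {\em reciprocal} if $g(z)=\pm z^{\deg g}g(1/z)$.

\smallskip

(A) For all sufficiently large primes $n$, the polynomial obtained from
$z^n+G(z)$ by removing its irreducible reciprocal factors is irreducible
or equal to $\pm1$. This is a special case of a theorem of Schinzel; see
\cite{FFK}. (The exceptional cases of that theorem require that $4\mid n$,
or that $-G$ is a $p$-th power for a prime $p\mid n$. Neither can happen
for a prime $n>\deg G$.)

\smallskip

(B) As $n\to\infty$,
$$
\log M(z^n+G(z))\to\int_0^1\log^+|G(e^{2\pi it})|\,dt .
$$
This is the limit formula of Boyd \cite{boyd} (see also \cite{lawton})
for the two-variable polynomial $v+G(z)$, combined with Jensen's formula
in $v$.

\medskip

{\em Proof of Theorem~\ref{th-main}(iii).}
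Let $R=z^{m+D}\sum_{i=1}^{q-1}z^{2^i}$. With respect to the normalized
length on the unit circle, $\int|R|^2=q-1$ and $\int|R|^4\le2(q-1)^2$.
By the Paley--Zygmund inequality, $|R|^2\ge(q-1)/2$ on a set of measure
at least $\frac18$. Since $\max\{|P_m+R|,|P_m-R|\}\ge|R|$, one of the
polynomials $G=P_m\pm R$ satisfies $|G|^2\ge(q-1)/2$ on a set of measure
at least $\frac1{16}$. For this $G$,
\begin{equation}\label{eq-logplus}
\int_0^1\log^+|G(e^{2\pi it})|\,dt\ge\frac1{32}\log\frac{q-1}2\,.
\end{equation}
For $n>\deg G$ the polynomial $\pm R+z^n$ is a tail. So
$G_n=G+z^n$ has a zero $\lam_n\in\Ek\cap V$.

We claim that for large $n$ all irreducible reciprocal factors of $G_n$
are cyclotomic. If $\beta$ is a zero of such a factor, then
$G(\beta)=-\beta^n$ and $G(1/\beta)=-\beta^{-n}$. So $\beta$ is a zero of
$G(z)G(1/z)-1$. This Laurent polynomial does not depend on $n$, and it is
non-zero because its constant term is $w(G)-1$. Thus $\beta$ lies in a
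fixed finite set. If $\beta$ is not a root of unity, then
$G(\beta)=-\beta^n$ holds for at most one $n$. The claim follows.

By (A), for large primes $n$ the polynomial $G_n$ is therefore the
product of the minimal polynomial of $\lam_n$ and cyclotomic polynomials.
Hence $M(\lam_n)=M(G_n)$. By (B) and (\ref{eq-logplus}),
$$
\log M(\lam_n)\ge\frac1{32}\log\frac{q-1}2-1
$$
for all large primes $n$. Since $q$ can be arbitrarily large, the proof
is complete. \qed

\end{document}
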